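\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\numberwithin{definition}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\dlog}{\operatorname{dlog}}

\title{Triangle-Free Toroidal Grids Have No Weight Drop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chorney and Yeats showed that the $c_2$ invariant of every decompleted non-skew toroidal grid is zero at $p=2$, and asked whether these graphs have weight drop. We prove that no triangle-free toroidal grid, skew or not, has weight drop, and that its $c_2$ invariant is nonzero in the Grothendieck ring of varieties. The same holds for all connected 4-regular circulants outside three explicit families. For all but finitely many $p$, $c_2^{(p)}$ is up to sign an eigenvalue of the Cartier operator on the regular top forms of a fixed smooth projective variety, so it is nonzero whenever that variety is ordinary. The proof uses the symmetry of the graph through the uniqueness of a minimal log canonical centre.
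\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be a connected 4-regular graph with $N$ vertices. Deleting one vertex leaves a \emph{decompletion} $G$ of $\Gamma$, which is a four-point graph of $\phi^4$ theory. Every $\Gamma$ in our theorems is vertex transitive, so the choice of vertex will not matter.

\begin{definition}
The \textbf{Kirchhoff polynomial} of $G$ is $\Psi_G=\sum_T\prod_{e\notin T}\alpha_e$, with $T$ running over spanning trees. If $[\Psi_G]_p$ is its number of zeros over $\FF_p$, then the \textbf{$c_2$ invariant at $p$} is
\[c_2^{(p)}(G)=[\Psi_G]_p/p^2 \bmod p.\]
\end{definition}

Schnetz \cite{SchnetzFq} introduced this invariant as a probe of the Feynman period of $G$, the projective integral of $1/\Psi_G^2$. Brown and Schnetz \cite{BS} lifted it to the Grothendieck ring of varieties. There the class of the affine hypersurface satisfies $[\Psi_G]\equiv c_2(G)\LL^2 \bmod \LL^3$, where $\LL$ is the class of the affine line.

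The first question to ask about $c_2(G)$ is whether it is zero. It is zero at all primes when $G$ has \emph{weight drop}, meaning that denominator reduction reaches the zero polynomial \cite{BY,BS}. The period is then expected to have less than maximal transcendental weight. Several combinatorial conditions force vanishing \cite{BY,BS,BSY}. To rule it out, one usually computes $c_2^{(p)}$ at a small prime. This has been done for some infinite families of bounded width \cite{Yeats16,Yeats18}, but the cost grows exponentially with the width. The graphs considered here have unbounded width.

\begin{definition}
Let $\Lambda\subset\ZZ^2$ be a subgroup of finite index. The graph $\Gamma_\Lambda$ has vertex set $\ZZ^2/\Lambda$, with $v$ joined to $v\pm e_1$ and $v\pm e_2$. We call $\Lambda$ \textbf{wide} if it contains no nonzero $(a,b)$ with $|a|+|b|\leq 3$, and contains neither $(2,2)$ nor $(2,-2)$.
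\end{definition}

The first condition says that $\Gamma_\Lambda$ is simple and has no triangles. In particular $N\geq 8$.

\begin{example}
The \textbf{toroidal grids} of \cite{CY} are the $\Gamma_\Lambda$ with $\Lambda$ generated by $(k,0)$ and $(l,m)$, where $k,m\geq3$. Such a $\Lambda$ is wide exactly when the grid has no triangles. For $l=0$ we get the \textbf{non-skew} grids, which are Cartesian products of two cycles, and these are wide exactly when $k,m\geq4$.
\end{example}

\begin{example}
A connected 4-regular \textbf{circulant} $C_n(i,j)$ is $\Gamma_\Lambda$ for $\Lambda=\{(a,b): ai+bj\equiv0\bmod n\}$. A simple $\Gamma_\Lambda$ with $\Lambda$ not wide is a completed zigzag $C_n(1,2)$, a ring of triangles, or a cycle with every vertex doubled.
\end{example}

Chorney and Yeats \cite{CY} used reflections to prove $c_2^{(2)}=0$ for all decompleted non-skew toroidal grids. The $3\times3$ grid has $c_2=0$ at all primes, and they asked whether the larger grids form a new family of weight drop graphs. Yeats \cite{Yeats18} expected that they do not. Our main result settles the question of weight drop for all wide lattices at once.

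\begin{theorem}\label{thm main}
Let $\Lambda$ be wide and let $G$ be a decompletion of $\Gamma_\Lambda$. Then
\begin{enumerate}
\item $G$ does not have weight drop;
\item $[\Psi_G]$ is not divisible by $\LL^3$ in $K_0(\mathrm{Var}_\QQ)$, so $c_2(G)\neq0$;
\item there are a smooth projective $\QQ$-scheme $S$ and a nonzero regular form $\eta$ of top degree on $S$ such that, for all but finitely many $p$, the Cartier operator modulo $p$ sends $\eta$ to $\pm c_2^{(p)}(G)\,\eta$.
\end{enumerate}
\end{theorem}

By (3) and Serre duality, $c_2^{(p)}(G)\ne0$ at every large prime at which Frobenius is bijective on the top cohomology of $\mathcal O_S$. The weak ordinarity conjecture \cite{MS} predicts infinitely many such primes. That conjecture is open, and the theorem does not depend on it. Neither condition in the definition of wide can be dropped, since the $3\times 3$ grid and $K_{4,4}$ both have $c_2=0$.

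The proof works in position space, where a point of complexified spacetime is a line in $\PP^3$. The conformal symmetry of this space underlies Schnetz's completion of graphs \cite{Census}. Doryn studied $c_2$ in position space \cite{Doryn}, and varieties of incident lines are used for Landau analysis in \cite{HMPS}. The Hodge theory of denominator reduction is due to Brown and Doryn \cite{BD}. The strategy of excluding bad singularities on a symmetric Fano variety, by showing that they would single out an invariant subvariety, goes back to Nadel's work on K\"ahler--Einstein metrics \cite{Nadel}.

In section \ref{sec poly} we reduce the theorem to the statement that one differential form has only logarithmic singularities. In section \ref{sec lines} we move this statement to configurations of lines, and show that it need only be checked at configurations which look the same from every vertex. In section \ref{sec grids} we classify those configurations and check each one.

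\section{Graph polynomials}\label{sec poly}
We write $\Psi^{I,J}_K$ for the Dodgson polynomials of $G$, as in \cite{Brown,BS}.

\begin{definition}
\textbf{Denominator reduction} starts from $\Psi^{i,j}_k\Psi^{ik,jk}$ for three distinct edges $i,j,k$. If the current polynomial factors as $(a\alpha_e+b)(c\alpha_e+d)$ for an unused edge $e$, it is replaced by $ad-bc$. The graph has \textbf{weight drop} if zero is reached for some order of the edges.
\end{definition}

The first two steps are always possible. They produce the 5-invariant, which up to sign does not depend on the order of its five edges \cite{Brown}.

Unless we say otherwise, varieties are over $\CC$.

\begin{definition}
A rational form of top degree is \textbf{logarithmic} if it has at most a simple pole along every prime divisor of every normal birational model. A function $f$ on a smooth variety is \textbf{log canonical} (lc) at a point if $|f|^{-2c}$ is integrable near that point for all $0<c<1$.
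\end{definition}

A residue of a logarithmic form is logarithmic. If $\omega$ is logarithmic and $g$ is a dominant rational map of relative dimension $r$, then $g^*\omega\wedge\dlog t_1\wedge\dots\wedge\dlog t_r$ is logarithmic for any nonzero rational functions $t_i$. If $f$ is homogeneous of degree $n$ in $n$ variables, then $dx/f$ is the product of $\dlog x_n$ with a form on $\PP^{n-1}$ whose divisor is $-\{f=0\}$. For such $f$ it is therefore equivalent to say that $dx/f$ is logarithmic, that $f$ is lc away from the origin, or that $f$ is lc everywhere. We refer to \cite{Kollar} for lc and klt pairs and for the first two parts of the next lemma.

\begin{lemma}\label{lem standard}
The following hold at the origin of affine space.
\begin{enumerate}
\item If $\{f=0\}$ is smooth with $df\neq0$, and the restriction of $g$ to it is lc, then $fg$ is lc. In particular, a function is lc if its restriction to some smooth subvariety is.
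\item If one member of an algebraic family over an irreducible base is lc, then so is the general member. In particular, a function is lc if its lowest homogeneous part is.
\item Let $f$ have integer coefficients. If, for some prime $p$, the reduction of $f^{p-1}$ modulo $p$ contains a monomial with all exponents less than $p$, then $f$ is lc.
\end{enumerate}
\end{lemma}

In (3), Fedder's criterion \cite{Fedder} says that the $F$-pure threshold modulo $p$ is $1$. For every prime this threshold is at most the log canonical threshold in characteristic zero, by \cite{HW} and section 4 of \cite{Zhu}.

From now on $\Gamma$ is simple and triangle-free, so $N\geq8$. Write $G=\Gamma\backslash\infty$. Let $0$ be a neighbour of $\infty$, and let $1,2,3$ denote both the other neighbours of $0$ and the edges joining them to $0$. The graph $H=G\backslash 0$ has $n=2N-7$ edges. Following section 3.2 of \cite{BS}, put
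\[f_0=\Psi_H,\quad f_1=\Psi^{2,3}_1,\quad f_2=\Psi^{1,3}_2,\quad f_3=\Psi^{1,2}_3,\quad f_{123}=\Psi_{G/\{1,2,3\}}.\]
Then $f_3$ is the sum of $\prod_{e\notin F}\alpha_e$ over the spanning forests $F$ of $H$ with two trees, one containing $1,2$ and the other containing $3$. The product $f_0f_3=\pm\Psi^{1,2}_3\Psi^{13,23}$ has degree $n$ in $n$ variables.

\begin{proposition}\label{prop consequences}
If $f_0f_3\neq0$ and $d\alpha/(f_0f_3)$ is logarithmic, then $G$ satisfies (1), (2) and (3) of theorem \ref{thm main}.
\end{proposition}

\begin{proof}
(1) Call a polynomial $P$ in the unused edge variables good if $P\ne0$ and $d\alpha/P$ is logarithmic. Suppose $P=(a\alpha_e+b)(c\alpha_e+d)$. If $ad-bc\neq0$, then
\[\frac{d\alpha}{P}=\pm\dlog\frac{a\alpha_e+b}{c\alpha_e+d}\wedge\frac{d\alpha'}{ad-bc},\]
where $\alpha'$ denotes the other variables. If $ad-bc=0$, then either $P=0$ or the form has a double pole in $\alpha_e$, possibly at infinity. So $P$ is good if and only if $ad-bc$ is good.

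Two ordered triples of edges lying in a common set of five edges lead to the same 5-invariant. Changing one edge at a time, we see that all the starting polynomials are good, because $f_0f_3$ is. Hence every denominator is good, and none is zero.

(2) Brackets denote classes of common zero sets. Section 3.2 of \cite{BS} gives
\begin{gather*}
[\Psi_G]=\LL^{n+2}+\LL^3[f_0,f_1,f_2,f_3,f_{123}]-\LL^2[f_0,f_1,f_2,f_3],\\
f_0f_{123}=f_1f_2+f_1f_3+f_2f_3.
\end{gather*}
By the second identity, $V(f_0,f_i+f_3)=V(f_0,f_i,f_3)$ for $i=1,2$, and these two sets cover $V(f_0,f_3)$. Therefore
\[[f_0,f_1,f_2,f_3]=[f_0,f_1+f_3]+[f_0,f_2+f_3]-[f_0,f_3].\]
Each of the first two terms has the form $[\Psi_{G'\backslash e},\Psi_{G'/e}]$, and $f_0,f_3$ are multilinear of degree less than $n$. By section 3.1 of \cite{BS}, those two terms and the classes $[f_0],[f_3]$ are divisible by $\LL$. With $U=\{f_0f_3\neq0\}\subset\mathbb A^n$, it follows that
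\[[\Psi_G]\equiv\LL^2[U]\mod\LL^3.\]
The Hodge--Deligne polynomial is a ring homomorphism to $\ZZ[u,v]$ sending $\LL$ to $uv$. So it suffices to show that the polynomial of $U$ is nonzero at $(u,v)=(0,1)$.

Let $\overline U$ be a smooth projective compactification over $\QQ$ with simple normal crossing boundary $\partial$. The value in question is
\[\chi(\overline U,\mathcal O(-\partial))=(-1)^n\chi(\overline U,\Omega^n(\log\partial)).\]
For $j>0$, the space $H^j(\overline U,\Omega^n(\log\partial))$ is a Hodge piece of $H^{n+j}(U)$, which vanishes since $U$ is affine. For $j=0$ it contains $d\alpha/(f_0f_3)$. Thus the value is nonzero.

(3) Up to sign, $c_2^{(p)}(G)$ is the coefficient of $\prod\alpha_e^{p-1}$ in $(f_0f_3)^{p-1}$; see section 2 of \cite{CY}. By homogeneity, the Cartier operator multiplies $d\alpha/(f_0f_3)$ by this coefficient. Let $r$ be the largest number of branches of the polar divisor of this form through a geometric point of $\overline U$. Let $S$ parametrize the points on $r$ branches, together with an ordering of the branches, and let $\eta$ be the iterated residue. It is regular since $r$ is maximal. It is nonzero since the divisor of the form is supported on $\partial$. Finally, the Cartier operator commutes with residues.
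\end{proof}

One more tool will be used twice, once in each direction. For a matrix $M$ put $\mu(M)=\det(1+M^*M)$. This is the sum of the squared absolute values of all minors of $M$, including the empty one.

\begin{lemma}\label{lem fourier}
Let $q_1,\dots,q_s$ be quadratic forms on $\CC^d$, and let $M(\alpha)$ be the symmetric matrix of $\sum\alpha_jq_j$. For $0<c<1$ there is a constant $0<C<\infty$ with
\[\int_{\CC^d}e^{-|x|^2}\prod_j|q_j(x)|^{-2c}=C\int_{\CC^s}\mu(M(\alpha))^{-1/2}\prod_j|\alpha_j|^{2c-2}.\]
In particular, $q_1\cdots q_s$ is lc if $\mu(M(\alpha))^{1/2}\gg\prod_j(1+|\alpha_j|)^2$. If the $q_j$ are bilinear in two disjoint sets of variables, and $B(\alpha)$ is the matrix of the bilinear form $\sum\alpha_jq_j$, then $\mu(M)^{1/2}=\mu(B/2)$.
\end{lemma}

Here $\gg$ and $\ll$ are inequalities up to a positive constant.

\begin{proof}
Up to constants,
\[|w|^{-2c}=\int_0^\infty t^{c-1}e^{-t|w|^2}dt,\qquad e^{-t|w|^2}=\int_\CC t^{-1}e^{-|\alpha|^2/4t}e^{i\operatorname{Re}\alpha w}.\]
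Substitute these for each $q_j$ and, with the $t_j$ fixed, integrate over $x$ first. In suitable unitary coordinates $\sum\alpha_jq_j=\sum\sigma_ix_i^2$, where the $\sigma_i$ are the singular values of $M(\alpha)$. So the $x$ integral is $\pi^d\prod(1+\sigma_i^2)^{-1/2}$. The remaining integrand is positive, and integrating over the $t_j$ gives the formula. The other statements follow directly.
\end{proof}

\section{Configurations of lines}\label{sec lines}
The lines in $\PP^3$ form the Klein quadric $Q=\{x\cdot x=0\}\subset\PP^5$, and two lines meet if and only if $x\cdot x'=0$. Equal lines count as meeting. The lines skew to a fixed line are the graphs of matrices $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. In this chart $x\cdot x'=\det(M-M')$, up to normalization.

Let $X=Q^N$, with one line $x_v$ for each vertex of $\Gamma$, and put
\[F=\prod_{uv\in E(\Gamma)}x_u\cdot x_v,\qquad D=\{F=0\}.\]
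The canonical bundle of $Q$ is $\mathcal O(-4)$ and $\Gamma$ is 4-regular. So $X$ has a $\PGL_4$-invariant form $\Omega$ of top degree with divisor $-D$. In the chart it is $\prod_v dM_v/\prod_{uv}\det(M_u-M_v)$. Let $\pi:X^{ss}\to Y$ be the GIT quotient by $\PGL_4$ for the anticanonical polarization.

\begin{lemma}\label{lem free}
Suppose the $x_v$ span $\CC^6$ and at most two pairs of the lines meet. Then $x$ is stable and has trivial stabilizer.
\end{lemma}

\begin{proof}
The graph of skew pairs is $K_N$ minus at most two edges. It is connected and not bipartite, and each of its edges is on a Hamilton cycle. Given a nontrivial one-parameter subgroup, let $w_v$ be the least weight occurring in $x_v$. Then $w_u+w_v\leq0$ for each skew pair. If $\sum w_v\geq0$, summing over Hamilton cycles forces equality for all skew pairs, so all $w_v=0$. Then the $x_v$ do not span. Hence $\sum w_v<0$, which is the Hilbert--Mumford criterion.

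An element of $\mathrm{SO}_6$ fixing each line scales $x_v$ by some $\lambda_v$, with $\lambda_u\lambda_v=1$ for skew pairs. So it is $\pm1$.
\end{proof}

The configurations which do not span have codimension $N-5$. Thus $\pi$ is a principal bundle outside codimension 2. Contracting $\Omega$ with a basis of the Lie algebra gives a form $\omega$ of top degree on $Y$. Its divisor is $-D_Y$, where $D_Y$ is the image of $D$. This divisor is $\QQ$-Cartier and ample. Therefore $\omega$ is logarithmic if and only if the pair $(Y,D_Y)$ is lc.

\begin{proposition}\label{prop slice}
If $\omega$ is logarithmic, then $f_0f_3\neq0$ and $d\alpha/(f_0f_3)$ is logarithmic.
\end{proposition}

\begin{proof}
Let $\rho$ be the double residue of $\Omega$ along $x_0\cdot x_1=x_0\cdot x_2=0$. By lemma \ref{lem free} it descends to a double residue $\bar\rho$ of $\omega$, which is logarithmic. We compute it on the slice $Z$ where $x_\infty$ is the line defining the chart, and
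\[M_3=0,\quad M_1=\begin{pmatrix}a_1&0\\c_1&d_1\end{pmatrix},\quad M_2=\begin{pmatrix}a_2&b_2\\0&d_2\end{pmatrix},\quad M_0=\begin{pmatrix}a_1&0\\0&d_2\end{pmatrix}.\]
This is an affine space of dimension $2n$, preserved by the diagonal torus of $\PGL_4$. Coordinates transverse to it are the position of $x_\infty$, the matrix $M_3$, the first row $r$ of $M_1-M_0$, the second row $s$ of $M_2-M_0$, and $b_0,c_0$.

Contract $\rho$ with the twelve root vector fields and restrict to $Z$. The Jacobian is block triangular. Four fields move $x_\infty$ and four translate $M_3$; these contribute constants. One elementary left multiplication moves $r$ by the second row $r'$ of $M_1-M_0$. Contracting it with the residue of $dr/\det(r,r')$ gives $\pm1$. The other does the same for $s$. The two elementary right multiplications preserve $r=s=0$ and move $b_0,c_0$ at rates $a_1,d_2$. Their Jacobian cancels the factor $\det(M_0-M_3)=a_1d_2$. The edges at $\infty$ contribute $1$. We are left with a nonzero multiple of
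\[\theta=\frac{dz}{F_H},\qquad F_H=\prod_{uv\in E(H)}\det(M_u-M_v),\]
where $dz$ is the coordinate volume form on $Z$.

Contracting $\theta$ with the three torus fields gives, up to a constant, the pullback of $\bar\rho$. This contraction is nonzero, so the map from $Z$ to the variety carrying $\bar\rho$ is dominant. For a vertex $v\notin\{\infty,0,1,2,3\}$, the coordinates $a_v,b_v,c_v$ have independent torus weights. Hence $\theta$ is a multiple of $\pi^*\bar\rho\wedge\dlog a_v\wedge\dlog b_v\wedge\dlog c_v$. So $\theta$ is logarithmic and $F_H$ is lc.

Now apply lemma \ref{lem fourier} to the $n$ factors of $F_H$. We have
\[\sum_{uv\in E(H)}\beta_{uv}\det(M_u-M_v)=a^TL_0(\beta)d-b^TL_3(\beta)c.\]
Here $L_0$ is the weighted Laplacian of $H$ with row and column $3$ removed, and $L_3$ is the Laplacian with rows $1,3$ and columns $2,3$ removed. Put $g=\det L_0\det L_3$, which has degree $n$. For $R\geq1$ and $\beta=R\gamma$ with $1\leq|\gamma|\leq2$,
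\[\mu(L_0(\beta))\,\mu(L_3(\beta))\ll R^{2n}\left(|g(\gamma)|^2+R^{-2}\right).\]
The integrals in the lemma are finite for each $c<1$, so
\[\int_{1\leq|\gamma|\leq2}\frac{1}{|g(\gamma)|^2+R^{-2}}\ll R^{2n(1-c)}.\]
The part of this shell where $|g|\leq1/R$ therefore has volume $\ll R^{-2+\epsilon}$ for every $\epsilon>0$. So $g$ is nonzero and lc away from the origin, and $d\beta/g$ is logarithmic. By the all minors matrix-tree theorem, the substitution $\beta_e=1/\alpha_e$ turns $d\beta/g$ into $\pm d\alpha/(f_0f_3)$.
\end{proof}

The divisor $D$ has a great many singular strata. Symmetry lets us ignore nearly all of them. Let $A$ be a group of automorphisms of $\Gamma$, acting on $X$ by permuting the factors.

\begin{definition}
A configuration $x\in X$ is \textbf{homogeneous} if at least two of its lines are skew, and every $\PGL_4$-invariant constructible subset of $X$ defined over $\QQ$ which contains $x$ also contains its orbit under $A$.
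\end{definition}

For instance, if the lines at three vertices are concurrent, then so are the lines at each translate of that triple.

\begin{proposition}\label{prop symmetry}
If $F$ is lc at every homogeneous configuration, then $\omega$ is logarithmic.
\end{proposition}

\begin{proof}
We use that a reductive quotient of a klt variety is of klt type \cite{BGLM,Zhuang}, and so is klt if its canonical divisor is $\QQ$-Cartier. In particular $Y$ is klt.

Suppose the log canonical threshold $c$ of $D_Y$ is less than $1$. Then $(Y,cD_Y)$ is lc and $-(K_Y+cD_Y)$ is ample. Such a pair has a unique minimal lc centre. Indeed, an intersection of lc centres is a union of lc centres, so two distinct minimal centres would be disjoint. On the other hand the ideal sheaf of their union has no $H^1$, so the union is connected. These two facts are theorems 9.1 and 8.1 of \cite{Fujino}. By uniqueness, the minimal centre $W$ is preserved by $A$.

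Take a very general point $y$ of the irreducible variety $W$, and a point $x$ in the closed orbit over $y$. Let $C\subset X$ be closed, $\PGL_4$-invariant and defined over $\QQ$. Then $x\in C$ if and only if $y$ lies in the closed set $\pi(C\cap X^{ss})$. There are countably many such $C$, so this holds if and only if that set contains $W$. The last condition is invariant under $A$. Invariant constructible sets are Boolean combinations of invariant closed sets. Also, pairwise meeting lines span an isotropic subspace of $\CC^6$ and so form an unstable configuration. Hence $x$ is homogeneous, and $F$ is lc at $x$.

The locus where $F$ is not lc is closed and invariant, so its image in $Y$ is closed and misses $y$. Choose an affine neighbourhood $V$ of $y$ avoiding this image, on which some multiple $rD_Y$ is the divisor of a function $g$. For $k\geq1$, adjoin $g^{1/rk}$ to $V$ and to $\pi^{-1}(V)$ and normalize. In codimension one these covers ramify only along $D_Y$ and $D$, to order $k$. The cover of $\pi^{-1}(V)$ is klt because $(\pi^{-1}(V),(1-1/k)D)$ is. The cover of $V$ is its quotient by $\PGL_4$ and has $\QQ$-Cartier canonical divisor, so it is klt as well. Thus $(V,(1-1/k)D_Y)$ is klt for every $k$. This contradicts $y\in W$.
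\end{proof}

\section{Toroidal grids}\label{sec grids}
It remains to show that $F$ is lc at homogeneous configurations. We first set up the local calculation and treat the least degenerate configurations, which already gives the result for some graphs other than grids. We then turn to the general case.

Fix $x$, and vectors in $\CC^6$ representing its lines, using the same vector for equal lines. The tangent space of $Q$ at $x_v$ is $T_v=x_v^\perp/x_v$. It has dimension four and a nondegenerate quadratic form. If the lines at the ends of an edge $e=vw$ meet, then the local equation $F_e=x_v\cdot x_w$ has differential
\[dF_e(\xi)=\xi_v\cdot x_w+x_v\cdot\xi_w.\]
Let $T$ be the common kernel of these differentials. Borrowing a word from rigidity theory, we call a linear relation $\sum\alpha_e\,dF_e=0$ a \textbf{stress}. The condition is that $\sum_w\alpha_{vw}x_w=0$ in $T_v$ for every $v$.

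If $x_w$ meets $x_v$ and differs from it, then it defines a point of the isotropic quadric $\PP^1\times\PP^1\subset\PP(T_v)$. We call this point the \textbf{direction} of $w$ at $v$. Its two coordinates are the common point and the common plane of the two lines. Two directions are orthogonal exactly when they share a coordinate. Three distinct directions are dependent exactly when all three share a coordinate.

\begin{lemma}\label{lem local}
Suppose the stresses have a basis $\alpha^1,\dots,\alpha^s$ with disjoint supports. Let $q_j$ be the quadratic term of $\sum_e\alpha^j_eF_e$. If $q_1\cdots q_s$ is lc on some linear subspace of $T$, then $F$ is lc at $x$.
\end{lemma}

\begin{proof}
Pick an edge $e_j$ in the support of each $\alpha^j$. The other $F_e$ vanishing at $x$ have independent differentials, and cut out a smooth variety with tangent space $T$. On this variety the lowest part of $F_{e_j}$ is a nonzero multiple of $q_j$. Now use parts (2) and (1) of lemma \ref{lem standard}.
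\end{proof}

Write $N[v]$ for the set consisting of $v$ and its neighbours.

\begin{proposition}\label{prop generic}
Suppose $A$ is transitive on vertices. Suppose also that for every edge $vw$, the three other neighbours of $w$ lie in one component of $\Gamma\backslash N[v]$. Let $x$ be a homogeneous configuration in which adjacent lines are distinct and meet, and any three directions at a vertex are independent. Then $F$ is lc at $x$.
\end{proposition}

\begin{proof}
We may assume there is a nonzero stress $\alpha$. It is then nonzero on every edge and unique up to scale. There are numbers $\lambda_v$ with $\sum_w\alpha_{vw}x_w+\lambda_vx_v=0$ in $\CC^6$, and the Hessian of $\sum\alpha_eF_e$ is
\[h(\xi,\xi')=\sum_v\xi_v\cdot\Big(\lambda_v\xi'_v+\sum_w\alpha_{vw}\xi'_w\Big).\]
A quadratic form of rank at least 2 is lc. So suppose $h$ has rank at most 1 on $T$.

The four directions at $v$ span a hyperplane of $T_v$. Let $\delta_v\neq0$ be orthogonal to it, and regard $\delta_v$ as an element of $T$ supported at $v$. If $h(\delta_v,\delta_v)\ne0$ for one $v$, then this holds for all $v$, and two non-adjacent vertices give rank 2. So $h(\delta_v,\delta_v)=0$. As the rank is at most 1, each $\delta_v$ is in the kernel of $h|_T$.

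Each oriented cycle of $\Gamma$ gives an element $\xi\in T$ supported on its vertices. Namely, at a vertex $u$ of the cycle choose $\xi_u$ so that $\alpha_{uu'}\,\xi_u\cdot x_{u'}$ is $1$ for the successor $u'$, is $-1$ for the predecessor, and is $0$ for the other two neighbours. This is possible because $\alpha$ is the only relation at $u$.

Fix an edge $vw$. By hypothesis, any two of the other edges at $w$ lie on a cycle which meets $N[v]$ only in $w$. For such a cycle,
\[0=h(\delta_v,\xi)=\alpha_{vw}\,\delta_v\cdot\xi_w.\]
Likewise $\delta_v\cdot\delta_w=0$. These vectors $\xi_w$, together with $\delta_w$, span the three-dimensional subspace of $T_w$ orthogonal to $x_v$. Hence $\delta_v$ lies in the span of $x_v$ and $x_w$, so it points in the direction of $w$. This cannot hold for two different neighbours $w$.
\end{proof}

\begin{theorem}\label{thm arc}
Let $\Gamma$ be a connected simple triangle-free 4-regular graph whose automorphism group is transitive on directed paths with two edges. If $\Gamma\backslash N[v]$ is connected, then the conclusions of theorem \ref{thm main} hold for its decompletion.
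\end{theorem}

\begin{proof}
Let $x$ be homogeneous for the full automorphism group, with $F(x)=0$. Then adjacent lines meet. They are distinct, since otherwise all the lines would be equal. If two directions at a vertex shared a coordinate, then every two directions at every vertex would share that coordinate. All the lines would then be concurrent or coplanar. So proposition \ref{prop generic} applies, and propositions \ref{prop symmetry}, \ref{prop slice} and \ref{prop consequences} finish the proof.
\end{proof}

For the rest of the section $\Gamma=\Gamma_\Lambda$ with $\Lambda$ wide, and $A=\ZZ^2/\Lambda$ acts by translation. The \textbf{rows} are the cosets of $\langle e_1\rangle$ and the \textbf{columns} are the cosets of $\langle e_2\rangle$. Row $j$ contains $je_2$ and column $i$ contains $ie_1$. There are $m$ rows, each a cycle of length $k\geq4$, and $m'$ columns. Every row meets every column. Wideness is preserved by the symmetries of the square, which we use freely.

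We next treat the configurations in which whole rows collapse.

\begin{proposition}\label{prop rows}
Let $x$ be homogeneous. Suppose horizontally adjacent lines are equal and vertically adjacent lines meet. Then $F$ is lc at $x$.
\end{proposition}

\begin{proof}
Let $l_j$ be the line on row $j$. Since two of the lines are skew, $m\geq4$ and $l_j\neq l_{j+1}$. Moreover $l_{j-1}$ and $l_{j+1}$ are skew. Otherwise every three consecutive lines would be concurrent, or every three would be coplanar, and then the same would hold for all the lines.

At a vertex of row $j$ we can therefore use $\varphi=\xi\cdot l_{j+1}$, $\psi=\xi\cdot l_{j-1}$ and two further coordinates $b,c$ on $T_v$, in which the quadratic form is a nonzero multiple of $bc-\varphi\psi$. The vertical edges have independent differentials and impose $\psi_{v+e_2}=-\varphi_v$. The horizontal edges have zero differential, and quadratic term proportional to $(\xi_v-\xi_{v+e_1})^2$.

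Let $\varphi_j,b_j,c_j$ be the vectors of successive differences along row $j$. They range freely over $\Sigma=\{y: y_1+\dots+y_k=0\}$. By lemma \ref{lem local} we must show that
\[P=\prod_{j=0}^{m-1}\prod_{i=1}^k\left(b_{j,i}c_{j,i}+\varphi_{j,i}\varphi_{j-1,i}\right)\]
is lc. Here $\varphi_{-1}=\sigma\varphi_{m-1}$, where $\sigma$ is a cyclic shift of the $k$ coordinates.

We use lemma \ref{lem standard}(3), with coordinates $y_1,\dots,y_{k-1}$ on $\Sigma$. Modulo $p$, the coefficient of $\prod_{i<k}(b_ic_i)^{p-1}$ in $\prod_{i\leq k}(b_ic_i+t_i)^{p-1}$ is
\[h_2(t)=\sum_it_i\quad(p=2),\qquad h_3(t)=\sum_{i\leq i'}t_it_{i'}\quad(p=3).\]
Write $*$ for the entrywise product. It suffices to find a monomial with all exponents less than $p$ in
\[P_p=\prod_{j=0}^{m-1}h_p(\varphi_j*\varphi_{j-1}).\]
We may first make any linear substitution over $\FF_p$, since this maps the ideal generated by the $p$th powers of the old variables into that of the new ones.

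\medskip
\noindent\textbf{Case 1.} $k\geq5$. Take $p=2$. The form $\langle y,y'\rangle=h_2(y*y')$ on $\Sigma(\FF_2)$ is alternating. Modulo its radical it gives a symplectic space $V$ of dimension at least 4, on which $\sigma$ acts invertibly. Put $\beta(y,z)=y\langle z,\cdot\rangle+z\langle y,\cdot\rangle$. After substituting $\varphi_j=s_jy_j+t_jz_j$, the coefficient of $\prod s_jt_j$ in $P_2$ is
\[\operatorname{tr}\big(\sigma\,\beta(y_{m-1},z_{m-1})\cdots\beta(y_0,z_0)\big).\]
So it is enough that the products of $m$ operators $\beta$ span $\operatorname{End}(V)$.

If $\langle y,z\rangle=0$, choose $y'\in z^\perp$ and $z'\in y^\perp$ with $\langle y',z'\rangle=1$. This is possible as $\dim V\geq4$. Then $\beta(y,y')\beta(z',z)=y\langle z,\cdot\rangle$. In the same way, every operator of rank one is a product of two operators of this last kind. So products of four $\beta$'s span $\operatorname{End}(V)$. The identity is a sum of $\beta$'s over a symplectic basis, so products of any $m\geq4$ also span.

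\medskip
\noindent\textbf{Case 2.} $k=4$. Take $p=3$, and let $\Sigma'\subset\Sigma$ be the plane $y_4=0$. For $y,y'\in\Sigma'$ and $\kappa$ in the Klein four-group, expanding gives
\[h_3(y*\kappa y')=(y_1y_2'-y_2y_1')^2=y_1^2y_2'^2+y_1y_2y_1'y_2'+y_2^2y_1'^2.\]
If we multiply this by a quadratic form $g(y')$ and take the coefficient of $y_1'^2y_2'^2$, we recover $g(y)$.

Suppose $\sigma$ is an odd permutation. Write $\sigma=\kappa\tau$ with $\tau$ a transposition fixing $4$, and restrict all the $\varphi_j$ to $\Sigma'$. The coefficient of $\prod_j\varphi_{j,1}^2\varphi_{j,2}^2$ in $P_3$ is the trace of $\tau$ on the quadratic forms on $\Sigma'$, which is $1$.

Suppose instead that $\sigma$ is even, so that it lies in the Klein group. Restrict $\varphi_1,\dots,\varphi_{m-2}$ and $\sigma\varphi_{m-1}$ to $\Sigma'$, and let $\varphi_0=(r,s,t,-r-s-t)$ be free. Take the coefficient of the product of the squares of the restricted variables. The result is the coefficient of $y_1^2y_2^2$ in $g(y)^2$, where
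\[g(y)=h_3(y*\varphi_0)=(r+t)^2y_1^2+2(t^2+rt+st-rs)y_1y_2+(s+t)^2y_2^2.\]
With $u=t(r+s+t)$, this coefficient is
\[2(u+rs)^2+4(u-rs)^2\equiv-rst(r+s+t)\mod3.\]
It is nonzero and all its exponents are less than 3.
\end{proof}

\begin{proposition}\label{prop all}
If $\Lambda$ is wide, then $F$ is lc at every homogeneous configuration.
\end{proposition}

\begin{proof}
Suppose first that vertically adjacent lines are skew. Up to a unit, $F$ is then a product over the rows, in disjoint variables, of polynomials $\prod_{i=1}^k\det Y_i$ with $\sum Y_i=0$. In the entries of $Y_1,\dots,Y_{k-1}$, the monomial $b_1c_2\prod_{i<k}a_id_i$ has coefficient $\pm1$. So this homogeneous polynomial is lc at the origin by lemma \ref{lem standard}(3) with $p=2$, and hence everywhere.

By this, by proposition \ref{prop rows}, and by symmetry, we may assume that adjacent lines meet and are distinct. Let $\nu_{\pm1}$ and $\nu_{\pm2}$ be the directions of $v\pm e_1$ and $v\pm e_2$ at $v$. Any coincidence among them holds at all vertices or at none.

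No three of them share a coordinate. Suppose for instance that $\nu_1,\nu_{-1},\nu_2$ have the same point. Then the lines of each row pass through one point, and so do the lines of the next row. Each row contains two distinct lines, so all the lines are concurrent, which is excluded. The argument for planes is dual. It follows that any three distinct directions at a vertex are independent. We now split according to which directions are equal.

\medskip
\noindent\textbf{Case 1.} The four directions are distinct.

We check the connectivity hypothesis of proposition \ref{prop generic} at $v=0$. Suppose $\Lambda$ contains none of $(3,\pm1)$, $(1,\pm3)$. Then $(2,\pm1)\notin N[0]$ since $\Lambda$ is wide. These two vertices join $(2,0)$ to $(1,\pm1)$. This handles $w=e_1$, and the other neighbours are symmetric. Otherwise $\Gamma=C_N(1,3)$, and wideness gives $N\geq10$. Then $\Gamma\backslash N[0]$ is connected: its vertices are those of the path $4,5,\dots,N-4$, together with $\pm2$, which are adjacent to $\pm5$.

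\medskip
\noindent\textbf{Case 2.} $\nu_1=\nu_{-1}$ and $\nu_2\neq\nu_{-2}$.

Each row lies in a pencil of lines, so $m\geq2$. For each row choose a chart in which its lines are $\operatorname{diag}(z_v,0)$, and let $a_v,b_v,c_v,d_v$ be the entries of $\xi_v$. Stresses vanish on vertical edges. There is one for each row, namely $\sum F_e/\Delta_ez$, where $\Delta_e$ is the difference along $e$. Set all $d_v=0$, which solves the horizontal linear equations. The quadratic form of row $j$ becomes
\[q_j=-\sum_{e\text{ in row }j}\frac{\Delta_eb\,\Delta_ec}{\Delta_ez}.\]
This bilinear form is cyclic tridiagonal with nonzero off-diagonal entries, so its rank is at least $k-2\geq2$.

Neither of $\nu_{\pm2}$ is orthogonal to $\nu_1$. So pairing $\xi_v$ with them gives nonzero multiples of $a_v+\ell^\pm_v(b_v,c_v)$ for linear forms $\ell_v^\pm$. The difference $\ell_v=\ell^+_v-\ell^-_v$ is nonzero, as $\nu_1,\nu_2,\nu_{-2}$ are independent. In terms of $a'_v=a_v+\ell_v^-$, the vertical equations read
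\[a'_v+\ell_v=\gamma_va'_{v+e_2},\qquad\gamma_v\neq0.\]
They can be solved for the $a'_v$ provided one equation $\sum\kappa_v\ell_v=0$ holds for each column, where all $\kappa_v\neq0$.

The $b$ and $c$ axes correspond to the two rulings through $\nu_1$. By homogeneity, either every $\ell_v$ involves $b_v$ or every $\ell_v$ involves $c_v$; say the former. Rescaling $c$ only rescales the $q_j$. By lemma \ref{lem standard}(2), we may therefore delete the $c$ terms from the column equations.

Now $c$ is free. Since each column meets each row, $b$ can be prescribed arbitrarily on any $m-1$ rows. Let $L_j$ be the space of linear forms $q_j(\cdot,c)$ on the allowed $b$. Any $i<m$ of these spaces span dimension at least $2i$, and all $m$ span dimension at least $2(m-1)\geq m$. By Rado's theorem on independent transversals, there are vectors $c^{(j)}$ supported on row $j$ for which the forms $q_j(\cdot,c^{(j)})$ are independent. On the subspace $c=\sum s_jc^{(j)}$, the product $\prod q_j$ is a product of independent linear forms, and so is lc.

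\medskip
\noindent\textbf{Case 3.} $\nu_1=\nu_{-1}$ and $\nu_2=\nu_{-2}$.

Rows and columns lie in pencils, so $m,m'\geq2$. The centre of each column pencil lies in the plane of each row pencil. These planes are not all equal, so the column centres lie on a line. Likewise the row centres lie on a line. Each $x_v$ joins the centre of its row to the distinct centre of its column. As the $x_v$ are not all coplanar, the two lines of centres are skew.

So in one chart $M_v=\operatorname{diag}(z_v,z'_v)$, with $z$ constant on columns and $z'$ constant on rows. There is one stress for each row and one for each column. On the subspace $a=d=0$ of $T$, their quadratic forms are bilinear in $b$ and $c$, as in case 2. Take their combination with coefficients $\alpha_j$ for rows and $\beta_i$ for columns. Its matrix $B$ is a weighted Laplacian of $\Gamma$, in which each edge has a fixed nonzero multiple of $\alpha_j$ or $\beta_i$ as its weight. By lemma \ref{lem fourier} it suffices to prove
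\begin{equation}\label{eq minors}
\mu(B)^{1/2}\gg\prod_j(1+|\alpha_j|)\prod_i(1+|\beta_i|).
\end{equation}
Let $t$ be the number of vertices common to a row and a column.

If $t=1$, then $\Gamma$ is a product of cycles of lengths $m,m'\geq4$. Take the submatrix of $B$ indexed on one side by the vertices of columns $0,1$ and on the other by those of columns $-1,2$. It is diagonal, with each $\alpha_j$ occurring twice. Its minors give $\mu(B)^{1/2}\gg\prod(1+|\alpha_j|)^2$. The same holds for the $\beta_i$, and the geometric mean of the two bounds is \eqref{eq minors}.

If $t\geq2$, assume $m'\geq m$. Then $m'\geq3$ or $t\geq3$, because $m=m'=t=2$ would give $(2,-2)\in\Lambda$. A vertex has at most two neighbours in a column other than its own, and at most one if $m'\geq3$. In either case it has fewer than $t$. We now list one edge $(p,q)$ from each row and column, in the following order.
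\begin{itemize}
\item An edge of column $0$, with $p$ in row $1$ and not adjacent to $e_1+e_2$.
\item The edges $(je_2,\,je_2+e_1)$ for $0\leq j<m$.
\item For $0<i<m'$, an edge $(q+e_2,\,q)$ of column $i$, with $q$ in row $0$ and not adjacent to $0$.
\end{itemize}
Vertices in different rows and different columns are not adjacent. So no $p$ is equal or adjacent to a later $q$. The submatrix of $B$ indexed by the $p$'s and the $q$'s is therefore triangular, with each $\alpha_j$ and each $\beta_i$ once on the diagonal. Its principal minors give \eqref{eq minors}.

\medskip
\noindent\textbf{Case 4.} $\nu_1=\nu_2$.

If $\nu_{-1}\neq\nu_{-2}$, a stress vanishes on the edges from each $v$ to $v-e_1$ and $v-e_2$. So there is no nonzero stress and we are done.

Suppose $\nu_{-1}=\nu_{-2}$. Then $x_{v+e_1}$ and $x_{v+e_2}$ lie in a pencil with $x_v$, and in a pencil with $x_{v+e_1+e_2}$. If they were distinct these pencils would agree, and three directions at $v+e_1$ would be equal. So $x$ is constant on the cosets of $\langle e_1-e_2\rangle$. Each coset has $r\geq3$ elements since $\Lambda$ is wide. The lines on the cosets form a closed polygon $l_0,\dots,l_{g-1}$. The lines $l_{j-1}$ and $l_{j+1}$ are skew, as no three directions share a coordinate. In particular $g\geq4$.

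Let $E_j\subset l_j^\perp/l_j$ be the plane orthogonal to $l_{j-1}$ and $l_{j+1}$. Write $l_j=p_j\wedge p_{j+1}$, up to scale, where the $p_j$ are the corners of the polygon. Any four consecutive corners are independent, and $E_j$ has basis $p_{j-1}\wedge p_{j+1}$, $p_j\wedge p_{j+2}$. In these bases the pairing between $E_j$ and $E_{j+1}$ is diagonal with nonzero entries.

Let $V_j$ be the sum of a copy of $E_j$ for each vertex of coset $j$. Then $\bigoplus V_j\subset T$. There is one stress between each two consecutive cosets, with quadratic form
\[q_j=\sum_{v\text{ in coset }j}\xi_v\cdot(\xi_{v+e_1}-\xi_{v+e_2}).\]
This is a pairing of $V_j$ with $V_{j+1}$ of rank $2(r-1)\geq4$. In the matrix $M(\alpha)$ of $\sum\alpha_jq_j$, take the rows belonging to $V_1,\dots,V_{g-2}$ and the columns belonging to $V_2,\dots,V_{g-1}$. This submatrix is block triangular, and its diagonal blocks are the pairings $\alpha_jq_j/2$. Hence
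\[\mu(M(\alpha))^{1/2}\gg\prod_{j=1}^{g-2}(1+|\alpha_j|)^4.\]
In the geometric mean of the $g$ rotations of this bound, each factor has exponent $4(g-2)/g\geq2$. So lemma \ref{lem fourier} applies.

\medskip
Up to symmetry these are all the cases, and lemma \ref{lem local} completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm main}]
By propositions \ref{prop all} and \ref{prop symmetry}, the form $\omega$ is logarithmic. By proposition \ref{prop slice}, so is $d\alpha/(f_0f_3)$. Now apply proposition \ref{prop consequences}.
\end{proof}

\section{Conclusion}
Together with \cite{CY}, theorem \ref{thm main} shows that every product of two cycles of length at least 4 has $c_2^{(2)}=0$ without having weight drop. This is the second of the two alternatives raised there. The theorem also covers, for example, all the circulants $C_n(1,3)$ with $n\geq10$, with no recurrence to solve.

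Some questions remain. For a general wide lattice we have not produced a prime with $c_2^{(p)}\neq0$; we have reduced its existence to the ordinarity of one variety. We have not determined the dimension of that variety. Also, our statements concern the graph hypersurface and its denominators, and we make no claim about the transcendence of the periods.

Finally, propositions \ref{prop consequences}, \ref{prop slice} and \ref{prop symmetry} do not use the structure of a grid. For a family of simple triangle-free graphs with a bounded number of vertex orbits, they allow weight drop to be ruled out by examining only the configurations which are uniform along each orbit. Theorem \ref{thm arc} is the simplest instance, and rings built by repeating a fixed piece would be a natural next case.

\end{document}
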